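# Continuum limit of $p$-Laplacian evolution problems on graphs of bounded average degree: non-integrable kernels and screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuum limit of the $p$-Laplacian evolution problem, $1<p<\infty$, on random graphs of bounded average degree sampled from the singular kernel $K(z)=\beta|z|^{-d-\alpha}$. These are long-range percolation graphs. The limit is not governed by $K$, because every long edge acts in series with the $p$-resistances of the graph at its two ends. For $\alpha<\min(p,d)$ the limit is the fractional $p$-Laplacian flow with kernel $\kappa_\infty K$, where $\kappa_\infty\in(0,1)$ is given by a resistance formula. For $\alpha=p<d$ it is the local $p$-Laplacian flow, with a logarithmic correction to the time scale. At the doubly critical point $\alpha=p=d=2$ it is the heat equation, with effective diffusivity $(\log n)^{\pi^2\beta/(2+\pi^2\beta)+o(1)}$ on a box of side $n$. All three limits follow from one comparison theorem between the random graph and a deterministic screened kernel.

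**Keywords.** Nonlocal diffusion; $p$-Laplacian; sparse graphs; long-range percolation; effective resistance.

**AMS subject classifications.** 35K92, 35B27, 60K35, 60K37, 05C80.

## 1. Introduction

### 1.1 Problem formulation

Let $\Omega=(0,1)^d$, $d\ge1$, $1<p<\infty$ and $\Psi(\xi)=|\xi|^{p-2}\xi$. We study the discretization on sparse graphs of the nonlocal Neumann problem

$$
\partial_t u(x,t)=\int_\Omega K(x-y)\,\Psi\big(u(y,t)-u(x,t)\big)\,dy+f(x,t),\qquad u(\cdot,0)=g, \tag{$\mathcal P$}
$$

for the non-integrable kernel $K(z)=\beta|z|^{-d-\alpha}$, where $\alpha,\beta>0$.

In the model of El Bouchairi, Fadili and Elmoataz [12], two points of a grid of mesh $1/n$ are joined with probability $\min(1,\rho_nK)$, and the graph operator is divided by $\rho_nn^d$. They obtain $(\mathcal P)$ in the limit when the rows of the kernel are bounded in $L^2$ and the degrees grow faster than a power of $\log n$. We ask what happens when both restrictions are dropped. The choice $\rho_n=n^{-d-\alpha}$ gives a graph of bounded average degree, in which $x,y\in\mathbb Z^d$ are joined with probability $\min(1,K(x-y))$.

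More generally, let $\omega_{xy}\in\{0,1\}$ be independent over unordered pairs of $\mathbb Z^d$, with $\mathbb P(\omega_{xy}=1)=J(x-y)$. We assume:

- **(H.1)** $J(z)=J(-z)\in[0,1]$.
- **(H.2)** $J(z)=1$ if $|z|=1$.
- **(H.3)** $J(z)/K(z)\to1$ as $|z|\to\infty$.

On $\Lambda=\{1,\dots,n\}^d$ we consider

$$
\partial_t\mathbf u(x,t)=\frac{n^\alpha}{\sigma_n}\sum_{y\in\Lambda}\omega_{xy}\,\Psi\big(\mathbf u(y,t)-\mathbf u(x,t)\big)+\mathbf f(x,t),\qquad \mathbf u(\cdot,0)=\mathbf g. \tag{$\mathcal P_n$}
$$

The normalization of [12] is $\sigma_n=1$. Finding the correct $\sigma_n$ is part of the problem.

### 1.2 Contributions

Let $R_r$ be the $p$-resistance of the graph from the origin to distance $r$, and let $R_r'$ be an independent copy. We show that an edge of length $r$ acts, on average, with the weight

$$
\kappa(r)=\mathbb E\,(1+R_r+R_r')^{1-p}
$$

instead of the weight $1$. We call this effect *screening*. Put $\kappa_\infty=\lim_{r\to\infty}\kappa(r)$ and $\gamma=\frac\beta2\int_{\mathbb S^{d-1}}|\theta_1|^p\,d\theta$.

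Our main result, Theorem 7.1, is the convergence of $(\mathcal P_n)$ in $C([0,T];L^2(\Omega))$, for arbitrary $L^2$ data, in the following three cases.

| Case | Parameters | Normalization $\sigma_n$ | Limit |
|---|---|---|---|
| (a) | $\alpha<\min(p,d)$ | $1$ | $(\mathcal P)$ with kernel $\kappa_\infty K$, where $0<\kappa_\infty<1$ |
| (b) | $\alpha=p<d$ | $(\kappa_\infty+o(1))\log n$ | $\partial_tu=\gamma\Delta_pu+f$ |
| (c) | $\alpha=p=d=2$ | $(\log n)^{\frac{\pi^2\beta}{2+\pi^2\beta}+o(1)}$ | $\partial_tu=\frac{\pi\beta}2\Delta u+f$ |

Case (a) is the whole range in which a deterministic nonlocal limit can be expected. For $\alpha\ge p$, nonconstant smooth functions have infinite energy. For $\alpha\ge d$, the expected number of macroscopic edges stays bounded.

In case (c) the resistances diverge. Long edges raise the conductivity, which lowers the resistances, which in turn makes longer edges more effective. We solve this feedback at the level of exponents (Theorem 6.1). In particular,

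$$
R_r=(\log r)^{2/(2+\pi^2\beta)+o(1)}\quad\text{in probability.}
$$

The exponent varies continuously with $\beta$ and does not depend on the short-range part of $J$.

The main tool is Theorem 5.1. It replaces the random edges by deterministic weights, one scale at a time, from the longest to the shortest. We do not prove a convergence rate for the trajectories, and we do not treat $p=1$ or parameters outside (a)–(c).

### 1.3 Relation to prior work

Error estimates for $(\mathcal P)$ were proved in [16] for bounded kernels and in [12] for $L^q$ graphons. Local limits were quantified in [18]. In these works the degrees diverge and the graph may be replaced by its expectation. Flegel and Heida [13] derive the fractional $p$-Laplacian from weights $c_{xy}|x-y|^{-d-\alpha}$ with ergodic $c_{xy}$, and their limit also involves the mean weight. In our setting this replacement gives the wrong answer.

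For geometric graphs of bounded average degree and $p=2$, see Armstrong and Venkatraman [1]. The appearance of capacities in a limit equation goes back to Cioranescu and Murat [9].

For $p=2$, problem $(\mathcal P_n)$ describes random walk on long-range percolation, whose scaling limit was asked for by Berger and Biskup [4]. Stable limits were proved by Crawford and Sly [10] for $\alpha<1$, and by Berger and Tokushige [5] for $1\le\alpha<2$, $d\ge2$. These theorems concern paths on general supercritical clusters, so for $p=2$ case (a) is essentially known. The role of local escape probabilities at the ends of a long edge is already present in [10].

A Brownian limit for $\alpha>d\ge2$ is proved in [6]. At the point (c), Berger [3] proved recurrence. The one-dimensional critical model has polynomial resistances [11]. To our knowledge, the limits for $p\ne2$ are new, as are the limit and the exponents in case (c).

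Several ideas are borrowed. The interpolation is of the type introduced for spin glasses in [15, 14]. Replacing random bonds by self-consistent deterministic ones is the effective medium heuristic [17]. Lemma 3.1 is in the spirit of the renormalization in [3]. Section 7 uses standard arguments from [2, 7].

### 1.4 Paper organization

Section 2 fixes notation. Section 3 defines the resistances and proves a connectivity estimate. Section 4 defines the limit problems. Section 5 proves the comparison theorem, and Section 6 uses it to compute the exponents in case (c). Section 7 proves convergence of the evolution problems.

## 2. Preliminaries

### 2.1 Basic notations

We always assume (H.1)–(H.3) and one of (a), (b), (c). We write $p'=p/(p-1)$ and $S=\log n$. Constants $c,C$ depend on $d,p,J$, and $C_\delta$ may also depend on a fixed small $\delta>0$. Statements hold for $n\ge n_0(\delta)$.

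A deterministic quantity is *negligible* if it is $O(S^{-k})$ for every $k$. Such quantities are denoted by $\varepsilon_n$. An event is *overwhelming* if its complement has probability $O(n^{-k})$ for every $k$.

Put $B_r(x)=(x+[-r,r]^d)\cap\mathbb Z^d$. A *cube of side $q$* is a translate of $\{1,\dots,q\}^d$, where $q$ is a power of $2$. The average of $v$ on a set $Q$ is $v_Q$.

For a pair $e=\{x,y\}$ write $|e|=|x-y|$ and $|\nabla_eu|=|u(x)-u(y)|$. For weights $w_e\ge0$ put

$$
\mathcal E_w(u;U)=\sum_{e\subset U}w_e|\nabla_eu|^p,\qquad \mathcal E_w(u)=\mathcal E_w(u;\Lambda).
$$

An even kernel $W$ is identified with the weights $W(x-y)$. We denote by $\mathsf n$ the unit nearest-neighbor weights, and we set $w^L_e=w_e\mathbf 1_{|e|\le L}$. Thus $\omega\ge\mathsf n$ and $J\le CK$. By translation invariance, $\Lambda$ may be replaced by any of its translates.

### 2.2 Projector and injector

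Divide $\Omega$ into $n^d$ equal cells indexed by $\Lambda$. The projector $P_n$ takes cell averages, and the injector $I_n$ maps a function on $\Lambda$ to the corresponding step function. We identify the two when no confusion can arise.

### 2.3 Scalar inequalities

Let $\mathfrak b(\xi,\zeta)=|\xi+\zeta|^p-|\xi|^p-p\Psi(\xi)\zeta\ge0$.

**Lemma 2.1.** *For all $\xi,\zeta\in\mathbb R$:*

(i) $\big|\mathfrak b(\xi,\zeta)-|\zeta|^p\big|\le\delta|\zeta|^p+C_\delta|\xi|^p$.

(ii) *If $p\ge2$, then $|\zeta|^p\le C\mathfrak b(\xi,\zeta)$. If $p<2$ and $M\ge1$, then $|\zeta|^p\le CM^{2-p}\mathfrak b(\xi,\zeta)+M^{-p}|\xi|^p$.*

*Proof.* Claim (i) follows from homogeneity, continuity and $\mathfrak b(0,\zeta)=|\zeta|^p$. For (ii), use the classical bound $\mathfrak b(\xi,\zeta)\ge c\,\zeta^2(|\xi|+|\zeta|)^{p-2}$. When $p<2$, distinguish whether or not $|\zeta|\le|\xi|/M$. ∎

## 3. The sparse graph model

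### 3.1 Resistances

Define

$$
\operatorname{cap}_r(x)=\min\{\mathcal E_\omega(\phi;\mathbb Z^d):\ \phi(x)=1,\ \operatorname{supp}\phi\subset B_r(x)\},\qquad R_r(x)=\operatorname{cap}_r(x)^{-1/(p-1)}.
$$

We omit $x$ when $x=0$. As $r\to\infty$, $R_r$ increases to a limit $R_\infty$. This limit is positive because degrees are almost surely finite. With $R'_r$ an independent copy of $R_r$, set

$$
\kappa(r)=\mathbb E(1+R_r+R_r')^{1-p},\qquad
\sigma_n=\begin{cases}1&\text{in case (a)},\\[2pt] \displaystyle\int_1^n\kappa(r)\,\frac{dr}r&\text{in cases (b), (c)}.\end{cases}\tag{3.1}
$$

The function $\kappa$ is nonincreasing. In case (c), comparison with the square lattice gives the deterministic bound $R_r\le C\log r$ for $r\ge2$.

### 3.2 Connectivity

Put $\epsilon(q)=S^Cq^{-(d-\alpha)/(2p)}$ if $\alpha<d$, and $\epsilon(q)=C$ in case (c).

**Lemma 3.1.** *On an overwhelming event, the following holds for all cubes $Q'\subset Q\subset\Lambda$ of sides $q/2$ and $q$, and for all $v$:*

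$$
\max_Q|v-v_Q|\le S^C\,\mathcal E_\omega(v;Q)^{1/p},\qquad |v_{Q'}-v_Q|\le\epsilon(q)\,\mathcal E_\omega(v;Q)^{1/p}.\tag{3.2}
$$

*Proof.* In case (c), the second bound is the nearest-neighbor Poincaré inequality, and the first follows by summing over scales.

Let $\alpha<d$ and $q_0=S^{C_0}$, with $C_0$ large. For $q\ge q_0$, let $q'$ be the least power of $2$ with $q'^{\,2d}\ge S^2q^{d+\alpha}$. Then $q'\le q/2$ and

$$
N_q:=(q/2q')^d\ge c\,q^{(d-\alpha)/2}/S.
$$

Two disjoint cubes of side $q'$ inside a cube of side $q$ fail to be joined by an edge with probability at most $e^{-cS^2}$. By a union bound, all such pairs are joined on an overwhelming event.

Let $M(q)$ be the best constant in the first inequality of (3.2) over cubes of side at most $q$. Take cubes $Q',Q''\subset Q$ of side $q/2$. Divide each into $N_q$ cubes $Q_i'$, $Q_i''$ of side $q'$. For each $i$, either $Q_i'$ and $Q_i''$ intersect or an edge $e_i$ joins them. Hence

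$$
|v_{Q_i'}-v_{Q_i''}|\le M(q/2)\big(\mathcal E_\omega(v;Q_i')^{1/p}+\mathcal E_\omega(v;Q_i'')^{1/p}\big)+|\nabla_{e_i}v|,
$$

with the last term absent in the first alternative. Each edge is used at most twice. Average over $i$, apply Hölder's inequality, and average over the $2^d$ children $Q''$ of $Q$. This gives

$$
|v_{Q'}-v_Q|\le2N_q^{-1/p}\big(M(q/2)+1\big)\,\mathcal E_\omega(v;Q)^{1/p}.
$$

Therefore $M(q)+1\le(1+2N_q^{-1/p})(M(q/2)+1)$. The sum of $N_q^{-1/p}$ over dyadic $q\ge q_0$ is bounded, and nearest-neighbor paths give $M(q_0)\le Cq_0$. Thus $M(q)\le S^C$, and both bounds follow for $q\ge q_0$. For $q<q_0$ they follow from $M(q)\le Cq_0$. ∎

**Corollary 3.2.** *If $\alpha<d$, then $R_\infty<\infty$ almost surely, and $0<\kappa_\infty<1$.*

*Proof.* Take nested cubes $Q_k\ni0$ of side $2^k$ that exhaust $\mathbb Z^d$, and apply Lemma 3.1 with $\Lambda=Q_k$. By Borel–Cantelli, almost surely for all large $k$ and all $v$,

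$$
|v_{Q_k}-v_{Q_{k-1}}|\le k^C2^{-ck}\,\mathcal E_\omega(v;\mathbb Z^d)^{1/p}.
$$

Use nearest-neighbor edges for the finitely many remaining $k$, and sum. We obtain $|v(0)|\le C(\omega)\mathcal E_\omega(v;\mathbb Z^d)^{1/p}$ for every finitely supported $v$. ∎

## 4. Well-posedness

On $L^2(\Omega)$ define

$$
\mathcal F(u)=\frac{\kappa_\infty}{2p}\iint_{\Omega^2}K(x-y)|u(x)-u(y)|^p\,dx\,dy\quad\text{in case (a)},
$$

$$
\mathcal F(u)=\frac\gamma p\int_\Omega|\nabla u|^p\quad\text{in cases (b), (c)}.
$$

The value is $+\infty$ outside the corresponding Sobolev space. The functional $\mathcal F$ is convex and lower semicontinuous. Every element of its domain can be approximated, in $L^2$ and in energy, by functions in $C^\infty(\overline\Omega)$.

For $g\in L^2(\Omega)$ and $f\in L^1(0,T;L^2(\Omega))$, the problem

$$
u'+\partial\mathcal F(u)\ni f,\qquad u(0)=g \tag{4.1}
$$

has a unique weak solution in $C([0,T];L^2(\Omega))$ [8, Ch. III]. These are the Neumann problems listed in Section 1.2.

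For weights $w$, let

$$
\mathcal F_n[w](u)=\frac{n^{\alpha-d}}{p\,\sigma_n}\,\mathcal E_w(u)
$$

on step functions, and $+\infty$ elsewhere. Problem $(\mathcal P_n)$ is the gradient flow of $\mathcal F_n[\omega]$ with source $I_n\mathbf f$.

We will use the following stability theorem [8, Théorème 3.16]. Let $A_n,A$ be maximal monotone operators on a Hilbert space, and suppose that their resolvents converge strongly at every point. Suppose also that the initial data lie in the closures of the respective domains and converge, and that the sources converge in $L^1$ in time. Then the weak solutions converge uniformly on $[0,T]$.

## 5. Comparison with deterministic kernels

### 5.1 Scales and statement

Let $\Xi=\exp((\log S)^2)$, so that every negative power of $\Xi$ is negligible. Let $\ell_0$ be the least power of $2$ above $\exp((\log S)^3)$. A *scale* is a power of two $\ell\in[\ell_0,\sqrt d\,n]$. There are at most $CS$ scales.

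To each scale attach the lengths

$$
b=\ell^{\alpha/\max(p,d)}/\Xi,\qquad \rho=b/\Xi,\qquad L=\rho/\Xi,
$$

and let $r$ be the largest power of $2$ not exceeding $L^{\alpha/d}/\Xi$. Since $\alpha\le\min(p,d)$,

$$
\ell^c\le r\le L/\Xi,\qquad b\le\ell/\Xi,\qquad b^{\max(p,d)}\le\ell^\alpha/\Xi,\qquad r^d\le L^\alpha/\Xi.\tag{5.1}
$$

In case (c) we also have $r\ge\ell/(2\Xi^4)$.

Define the shells

$$
\mathcal S_\ell=\{\ell<|z|\le2\ell\},\qquad \mathcal S_\ell^\pm=\{(1\mp S^{-1})\ell<|z|\le(2\pm S^{-1})\ell\}.
$$

We write $e\in\mathcal S_\ell$ if $e=\{x,y\}\subset\Lambda$ and $x-y\in\mathcal S_\ell$.

Let $\lambda=S^{-1/2}$ if $\alpha<d$, and $\lambda=(\log S)^3$ in case (c). Put

$$
\Phi_\lambda(y)=\big(1+(y^{1/p'}+\lambda)^{p'}\big)^{1-p},\qquad \kappa_\ell^+=\kappa(r),\qquad \kappa_\ell^-=\mathbb E\,\Phi_\lambda(R_\ell+R_\ell').
$$

Note that $\Phi_0(y)=(1+y)^{1-p}$. By Section 3, $\kappa_\ell^\pm\ge c/S$. The screened kernels are

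$$
W^\pm=\sum_\ell W_\ell^\pm,\qquad W_\ell^\pm=(1\pm\delta)^2\,\kappa^\pm_\ell\,K\,\mathbf 1_{\mathcal S_\ell^\pm}.
$$

Consider a data term $H(u)=\sum_{x\in\Lambda}\mu(x)(u(x)-g(x))^2$, with $\mu\ge0$ and $\mu\not\equiv0$. The values of $u$ may be prescribed on a set $Z\subset\Lambda$. For $w\ge\mathsf n$ let

$$
F(w)=\min_u\{\mathcal E_w(u)+H(u)\},
$$

the minimum being over functions with the prescribed values. The minimizer is unique. Hence $F$ is concave, nondecreasing and continuously differentiable in $w$, with $\partial F/\partial w_e=|\nabla_eu|^p$. Fix a point $o\in\Lambda$.

**Theorem 5.1.** *The following hold, with $\varepsilon_n$ independent of the data term.*

(i) $\mathbb EF(\omega)\ge(1-\varepsilon_n)\,F(\mathsf n+W^-)$.

(ii) *Assume one of the following:*

- (I) *$\mu$ is constant and $Z=\emptyset$;*
- (II) *case (c) holds, $Z=\{o\}$, $g=0$, and $\mu(x)\le C\operatorname{dist}(x,\mathbb Z^d\setminus\Lambda)^{-2}$.*

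*Then $\mathbb EF(\omega)\le(1+\varepsilon_n)\,F(J^{\ell_0}+W^+)+\varepsilon_nH(0)$.*

The proof takes the rest of this section.

### 5.2 Local resistances

Fix a scale $\ell$. We use two resistances that depend only on the edges inside $B_{2\rho}(x)$:

$$
\hat R_x^{\,1-p}=\min\{\mathcal E_{\omega^L}(\phi;\mathbb Z^d):\phi(x)=1,\ \operatorname{supp}\phi\subset B_r(x)\},
$$

$$
\tilde R_x^{\,1-p}=\min\{\mathcal E_{\omega^L}(\phi;\mathbb Z^d):\phi(x)=1,\ \operatorname{supp}\phi\subset B_\rho(x),\ |\operatorname{supp}\phi|\le\Xi^{1/2}r^d\}.
$$

Clearly $\hat R_x\ge R_r(x)$. A minimizer for $\tilde R_x$ can be chosen as a function of $\omega^L$. An edge longer than $L$ meets its support with probability at most $C\Xi^{1/2}r^dL^{-\alpha}$. If no such edge does, the minimizer is a competitor for $\operatorname{cap}_\ell(x)$ with the same energy. Therefore

$$
\hat R_x\ge R_r(x),\qquad \mathbb P\big(\tilde R_x>R_\ell(x)\big)\le C\,\Xi^{-1/2}.\tag{5.2}
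$$

Call $x$ *interior* if $U_x:=B_{3\rho}(x)\subset\Lambda$. Call it *clean* if moreover $o\notin B_r(x)$ and no edge longer than $L$ meets $B_r(x)$.

**Lemma 5.2.** *Assume (3.2). Let $x,y$ be interior, with $\{x,y\}\in\mathcal S_\ell$. Then for every $h:\Lambda\to\mathbb R$,*

$$
\begin{aligned}
|h(x)-h(y)|\le{}&\Big((\tilde R_x+\tilde R_y)^{1/p'}+\tfrac2S\Big)\big(\mathcal E_\omega(h;U_x)+\mathcal E_\omega(h;U_y)\big)^{1/p}\\
&+C\sum_q\epsilon(q)\,\mathcal E_{\omega^\ell}(h;V_q)^{1/p}.
\end{aligned}\tag{5.3}
$$

*Here $q$ runs over the powers of $2$ in $[r,\ell/\sqrt d]$, and $V_q=\Lambda\cap\big(B_{C(q+\rho)}(x)\cup B_{C(q+\rho)}(y)\big)$.*

*Proof.* Cover $B_{2\rho}(x)$ by disjoint cubes of side $r$ contained in $U_x$, and do the same for $y$. Call these cubes tiles. Let $\Theta$ be the largest difference between the averages of $h$ on two tiles.

Let $q_1$ be the largest value of $q$. Each tile lies in a nested sequence of cubes of $\Lambda$ with sides $2r,4r,\dots,q_1/2$. Any two of the final cubes are linked by a chain of at most $C$ cubes of side $q_1/2$, in which consecutive cubes lie in a common cube of side $q_1$. Edges inside all these cubes have length at most $\ell$. By (3.2), $\Theta$ is at most a constant times the sum in (5.3).

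Let $Q_x$ be the tile containing $x$, and put $E=\mathcal E_\omega(h;U_x)$. On the tiles around $x$ define

$$
\phi=\big(|h-h_{Q_x}|-\Theta-S^{-1}E^{1/p}\big)_+ .
$$

Suppose $\phi(x)>0$, so that $E>0$. If a tile $Q$ meets $\{\phi>0\}$, then $\max_Q|h-h_Q|>S^{-1}E^{1/p}$. By (3.2), $\mathcal E_\omega(h;Q)\ge S^{-C}E$. Hence at most $S^C$ tiles meet $\{\phi>0\}$.

Consider the component of $x$ in $\{\phi>0\}$ for the graph $\omega^L$. It has at most $S^Cr^d\le\Xi^{1/2}r^d$ points, and its diameter is at most $CS^CL<\rho$. The restriction of $\phi$ to this component, extended by zero, has $\omega^L$-energy at most $E$. After division by $\phi(x)$ it is a competitor for $\tilde R_x$. Thus $\phi(x)\le\tilde R_x^{1/p'}E^{1/p}$, and in all cases

$$
|h(x)-h_{Q_x}|\le\Theta+\big(\tilde R_x^{1/p'}+S^{-1}\big)E^{1/p}.
$$

Add the corresponding bound at $y$ and the bound $|h_{Q_x}-h_{Q_y}|\le\Theta$. Hölder's inequality gives (5.3). ∎

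For $e=\{x,y\}\in\mathcal S_\ell$ put

$$
k_e^-=\Phi_\lambda(\tilde R_x+\tilde R_y)\,\mathbf 1_{x,y\text{ interior}},
$$

$$
k_e^+=\Phi_0(\hat R_x+\hat R_y)+\mathbf 1_{x\text{ not clean}}+\mathbf 1_{y\text{ not clean}}+\Xi^{-1/2}.
$$

The next lemma replaces these random coefficients by their means. It is uniform in $u$, which matters because our minimizers depend on the graph.

**Lemma 5.3.** *On an overwhelming event, for all scales $\ell$ and all $u:\Lambda\to\mathbb R$,*

$$
(1+\delta)\sum_{e\in\mathcal S_\ell}J_ek_e^+|\nabla_eu|^p\le\mathcal E_{W_\ell^+}(u)+\varepsilon_n\mathcal E_{\mathsf n}(u),
$$

$$
(1-\delta)\sum_{e\in\mathcal S_\ell}J_ek_e^-|\nabla_eu|^p\ge\mathcal E_{W_\ell^-}(u)-\varepsilon_n\mathcal E_{\mathsf n}(u).
$$

*Proof.* Partition $\Lambda$ into boxes whose sides lie between $b$ and $3b$. Let $A,A'$ be boxes at distance at least $\ell/2$. Consider the average over $A\times A'$ of $\Phi_0(\hat R_x+\hat R_y)$, or of $\Phi_\lambda(\tilde R_x+\tilde R_y)$.

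Group the edge variables according to the cell, in a grid of mesh $\rho$, that contains their lexicographically smaller endpoint. At most $C\Xi^d$ groups affect the average, and each changes it by at most $C\Xi^{-d}$. By McDiarmid's inequality, the average is within $\Xi^{-1/4}$ of its mean, except with probability $2\exp(-c\,\Xi^{1/2})$. The resistances at $x\in A$ and $y\in A'$ are independent. By (5.2), the first mean is at most $\kappa_\ell^+$, and the second is at least $\kappa_\ell^--C\Xi^{-1/2}$.

The number of edges longer than $L$ that meet the $r$-neighborhood of $A$ is a sum of independent Bernoulli variables. Its mean is at most $Cb^dL^{-\alpha}$, and $b^dL^{-\alpha}\ge\Xi$. By Chernoff's bound, it is at most $C'b^dL^{-\alpha}$ except with probability $e^{-c\Xi}$. Each such edge meets $B_r(x)$ for at most $Cr^d$ points $x$. The fraction of points of $A$ that are not clean is then at most

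$$
C\big(r^dL^{-\alpha}+\rho/b\big)\le C/\Xi.
$$

Take a union bound and recall that $\kappa_\ell^\pm\ge c/S$. On an overwhelming event, the average of $k^+$ on each such pair of boxes is at most $(1+o(1))\kappa_\ell^+$, and that of $k^-$ is at least $(1-o(1))\kappa^-_\ell$.

Let $\bar u$ be the function obtained by averaging $u$ on each box. For any fixed $\delta_1>0$,

$$
|\nabla_eu|^p\le(1+\delta_1)|\nabla_e\bar u|^p+C_{\delta_1}\sum_{x\in e}|u(x)-\bar u(x)|^p,
$$

and the same holds with $u$ and $\bar u$ exchanged. Sum the last term against $K\mathbf 1_{\mathcal S_\ell^+}$. By the nearest-neighbor Poincaré inequality, the result is at most $C_{\delta_1}\ell^{-\alpha}b^p\mathcal E_{\mathsf n}(u)$, and $\ell^{-\alpha}b^p$ is negligible by (5.1).

It remains to compare the sums for $\bar u$. On a pair of boxes, $|\nabla_e\bar u|$ is constant, and $J_e$ and $K_e$ equal a common constant up to factors $1+o(1)$. A pair of boxes that meets $\mathcal S_\ell$ lies in $\mathcal S_\ell^+$. A pair that meets $\mathcal S_\ell^-$ lies in $\mathcal S_\ell$. Both inequalities follow on taking $\delta_1$ small in terms of $\delta$. ∎

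### 5.3 The cost of one edge

Call the weights $w$ *adapted to $\ell$* if $w=\omega^\ell+\omega'+W$, where:

- $0\le\omega'\le\omega$, and $\omega'$ is supported on pairs longer than $\ell$;
- $0\le W\le CK$, and $W$ is supported on pairs longer than $\ell/2$.

Let $u$ be the minimizer for such a $w$, and let

$$
\Delta_e=F(w+\mathbf 1_e)-F(w)\in[0,|\nabla_eu|^p]
$$

be the cost of adding one unit edge.

**Lemma 5.4.** *Assume (3.2), and let $w$ be adapted to $\ell$. There are remainders $\mathsf r_e\ge0$, $e\in\mathcal S_\ell$, in each of the following statements.*

(i) *$\Delta_e\ge(1-\delta)k_e^-|\nabla_eu|^p-\mathsf r_e$, and $\sum_eJ_e\mathsf r_e\le\varepsilon_nF(w)$.*

(ii) *Under (I) or (II), $\Delta_e\le(1+\delta)k_e^+|\nabla_eu|^p+\mathsf r_e$, and $\sum_eJ_e\mathsf r_e\le\varepsilon_n\big(F(w)+H(0)\big)$.*

*Proof.* Let $\mathcal B(h)=\sum_{\{z,z'\}\subset\Lambda}w_{zz'}\,\mathfrak b\big(u(z)-u(z'),\,h(z)-h(z')\big)$. The first variation at $u$ vanishes, so

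$$
\Delta_e=\min_{h|_Z=0}\Big\{\mathcal B(h)+\sum_z\mu(z)h(z)^2+|\nabla_e(u+h)|^p\Big\}.\tag{5.4}
$$

Since $\sum_{z\in\mathcal S_\ell}J(z)\le C\ell^{-\alpha}$, we have for every $\varrho\ge1$

$$
\sum_{\{x,y\}\in\mathcal S_\ell}J(x-y)\sum_{e'\text{ meeting }B_\varrho(x)\cup B_\varrho(y)}w_{e'}|\nabla_{e'}u|^p\le C\varrho^d\ell^{-\alpha}F(w).\tag{5.5}
$$

(i) We may assume that $e=\{x,y\}$ has interior endpoints. The sets $U_x$ and $U_y$ are disjoint, and $w\ge\omega$ on each of them. Lemma 2.1(i) gives

$$
\mathcal E_\omega(h;U_x)+\mathcal E_\omega(h;U_y)\le(1+\delta)\mathcal B(h)+C_\delta\,\mathcal E_w(u;U_x\cup U_y).
$$

Let $X$ be the last term of (5.3). In case (c) it has $O((\log S)^2)$ summands, so $X\le C(\log S)^2\mathcal B(h)^{1/2}$.

If $\alpha<d$, put $\eta=(d-\alpha)(\min(p,2)-1)/2>0$. Apply Lemma 2.1(ii), with $M=q^{(d-\alpha)/2}$ when $p<2$. This gives

$$
\epsilon(q)^p\,\mathcal E_{\omega^\ell}(h;V_q)\le S^Cq^{-\eta}\big(\mathcal B(h)+q^{\alpha-d}\mathcal E_w(u;V_q)\big).
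$$

Since $q\ge r\ge\ell^c$, it follows that

$$
X\le S^{-1}\Big(\mathcal B(h)+r^{-\eta/2}\sum_qq^{\alpha-d}\mathcal E_w(u;V_q)\Big)^{1/p}.
$$

Define

$$
\mathsf r_e=C_\delta\,\mathcal E_w(u;U_x\cup U_y)+r^{-\eta/2}\sum_qq^{\alpha-d}\mathcal E_w(u;V_q),
$$

omitting the second term in case (c). We have $q^{\alpha-d}(q+\rho)^d\le C\ell^\alpha$. Hence (5.5) and (5.1) give $\sum_eJ_e\mathsf r_e\le\varepsilon_nF(w)$.

With $\Gamma=(\tilde R_x+\tilde R_y)^{1/p'}+\lambda$, inequality (5.3) now implies

$$
|\nabla_eh|\le\Gamma\big((1+\delta)\mathcal B(h)+\mathsf r_e\big)^{1/p}.
$$

Use $|\nabla_eu|\le|\nabla_e(u+h)|+|\nabla_eh|$ and Hölder's inequality:

$$
(1+\Gamma^{p'})^{1-p}|\nabla_eu|^p\le|\nabla_e(u+h)|^p+(1+\delta)\mathcal B(h)+\mathsf r_e.
$$

The coefficient on the left is $k_e^-$. Minimizing over $h$ in (5.4) proves (i).

(ii) If an endpoint is not clean, then $k_e^+\ge1$ and there is nothing to prove. Otherwise let $\phi_x,\phi_y$ be the minimizers defining $\hat R_x,\hat R_y$. They take values in $[0,1]$. With $D=u(x)-u(y)$, choose

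$$
h=\frac{D}{1+\hat R_x+\hat R_y}\big(\hat R_y\phi_y-\hat R_x\phi_x\big).
$$

Then $h$ vanishes on $Z$, $|h|\le|D|$, and

$$
|\nabla_e(u+h)|^p+\mathcal E_{\omega^L}(h)=|D|^p\,\Phi_0(\hat R_x+\hat R_y).
$$

Since $x$ and $y$ are clean, the only other contribution to $\mathcal E_w(h)$ comes from $W$. It is at most $Cr^d\ell^{-\alpha}|D|^p\le C|D|^p/\Xi$. By Lemma 2.1(i),

$$
\mathcal B(h)\le(1+\delta)\mathcal E_w(h)+C_\delta\sum_{e'\text{ meeting }B_r(x)\cup B_r(y)}w_{e'}|\nabla_{e'}u|^p.
$$

By (5.5), the last term is an admissible remainder.

It remains to bound $\sum\mu h^2$. Under (II) it is at most $C(r/\rho)^2D^2$, which is absorbed by the term $\Xi^{-1/2}$ in $k_e^+$. Under (I) it is at most $C\mu r^dD^2$. Summing this against $J_e$ gives at most

$$
Cr^d\ell^{-\alpha}\sum_z\mu\,u(z)^2\le C\,\Xi^{-1}\big(H(u)+H(0)\big),
$$

so it is also an admissible remainder. ∎

### 5.4 Proof of Theorem 5.1

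Realize $\omega_e$ as $\mathbf 1\{Y_e\le J_e\}$, with independent uniform variables $Y_e$, and put $\omega_e^{(\theta)}=\mathbf 1\{Y_e\le\theta J_e\}$. Fix a sign $\pm$. For a scale $\ell$ and $\theta\in[0,1]$ let

$$
w(\ell,\theta)=\omega^\ell+\omega^{(\theta)}\mathbf 1_{\mathcal S_\ell}+(1-\theta)W_\ell^\pm+\sum_{\ell'>\ell}W_{\ell'}^\pm.
$$

These weights are adapted to $\ell$, and $w(\ell,1)=w(2\ell,0)$. At the largest scale, $w(\ell,1)=\omega$ on $\Lambda$. At the smallest, $w(\ell_0,0)=\omega^{\ell_0}+W^\pm$.

Let $\varphi(\theta)=\mathbb EF(w(\ell,\theta))$. Differentiating the product measure and the deterministic weights gives

$$
\varphi'(\theta)=\mathbb E\Big[\sum_{e\in\mathcal S_\ell}J_e\,\frac{1-\omega_e^{(\theta)}}{1-\theta J_e}\,\Delta_e-\mathcal E_{W_\ell^\pm}(u)\Big].\tag{5.6}
$$

The fraction may be replaced by $1$ at a negligible cost. Indeed $J_e\le C\ell^{-d-\alpha}$, the denominators change $\Delta_e$ by at most $CJ_e|\nabla_eu|^p$, and

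$$
\sum_{e\in\mathcal S_\ell}J_e\,\omega_e^{(\theta)}\Delta_e\le C\ell^{-d-\alpha}F(w),\qquad
\sum_{e\in\mathcal S_\ell}J_e^2|\nabla_eu|^p\le C\ell^{-d-\alpha}\sum_{e\in\mathcal S_\ell}J_e|\nabla_eu|^p.
$$

For the lower bound only the first estimate is needed, since $1/(1-\theta J_e)\ge1$. For the upper bound, the second term is absorbed by the summand $\Xi^{-1/2}$ of $k_e^+$: the proof of Lemma 5.4(ii) uses only $O(\Xi^{-1})$ of that summand, and $J_e=O(\Xi^{-1})$.

On the events of Lemmas 3.1 and 5.3, we combine Lemmas 5.3 and 5.4 with $\mathcal E_{\mathsf n}(u)\le F(w)$. The bracket in (5.6) is then at least $-\varepsilon_nF(w)$ for the sign $-$. It is at most $\varepsilon_n(F(w)+H(0))$ for the sign $+$.

Off these events we use a crude bound. Nearest-neighbor paths show that any bounded weights satisfy $\mathcal E_w\le n^C\mathcal E_{\mathsf n}$. Hence the bracket is bounded in absolute value by $n^CF(\mathsf n)\le n^C\varphi(\theta)$, with a larger $C$. Its contribution to (5.6) is at most $\varepsilon_n\varphi(\theta)$.

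Thus $\varphi'\ge-\varepsilon_n\varphi$ for the sign $-$, and $\varphi'\le\varepsilon_n(\varphi+H(0))$ for the sign $+$. Apply Gronwall's lemma on each of the at most $CS$ scales. Finally,

$$
F(\omega^{\ell_0}+W^-)\ge F(\mathsf n+W^-),\qquad \mathbb EF(\omega^{\ell_0}+W^+)\le F(J^{\ell_0}+W^+),
$$

by monotonicity and concavity respectively. ∎

## 6. The doubly critical case

In this section $\alpha=p=d=2$, and

$$
\nu=\frac2{2+\pi^2\beta}.
$$

**Theorem 6.1.** *For $0<a<\nu<a'<1$ there is a constant $C$ such that, for all $m\ge3$,*

$$
\mathbb E\operatorname{cap}_m\le C(\log m)^{-a},\qquad \mathbb ER_m\le C(\log m)^{a'}.\tag{6.1}
$$

*Consequently $R_m=(\log m)^{\nu+o(1)}$ in probability, $\kappa(m)=(\log m)^{-\nu+o(1)}$, and $\sigma_n=(\log n)^{1-\nu+o(1)}$.*

**Remark 6.2.** The exponent can be guessed as follows. Let $\Sigma(s)$ and $R(s)$ be the conductivity and the point resistance at length $e^s$. Screening gives $\Sigma'\approx\frac{\pi\beta}2\cdot\frac1{2R}$, and the series law gives $R'\approx\frac1{2\pi\Sigma}$. Power solutions have $R\sim s^\nu$ with $(1-\nu)/\nu=\pi^2\beta/2$. The proof turns these two relations into inequalities.

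*Proof.* Jensen's inequality and $1/(R+R')\le\frac14(1/R+1/R')$ give

$$
(1+2\,\mathbb ER_m)^{-1}\le\kappa(m)\le\tfrac12\,\mathbb E\operatorname{cap}_m.\tag{6.2}
$$

The consequences follow from (6.1), (6.2) and Markov's inequality.

To prove (6.1), put $\Sigma^\pm(\varrho)=\frac14\sum_{|z|\le\varrho}W^\pm(z)|z|^2$. By lattice symmetry,

$$
\tfrac12\sum_{|z|\le\varrho}W^\pm(z)(\xi\cdot z)^2=\Sigma^\pm(\varrho)|\xi|^2 .
$$

A full shell contributes $(1\pm\delta)^2(1+o(1))\frac{\pi\beta}2\kappa_\ell^\pm\log2$ to $\Sigma^\pm$. We also use an elementary fact: a nonnegative sequence with $x_m\le\vartheta\max_{k\le m}x_k+C$ for all large $m$, where $\vartheta<1$, is bounded.

**Step 1: the capacity.** Take $\Lambda=B_m(0)$ and $o=0$, prescribe $u(0)=1$, and let $g=0$ and $\mu(x)=\sum_{y\notin\Lambda}J(x-y)$. Condition (II) holds. Applying Jensen's inequality to the edges leaving $\Lambda$ gives $\mathbb E\operatorname{cap}_m\le\mathbb EF(\omega)$. By Theorem 5.1(ii), it suffices to test $F(J^{\ell_0}+W^+)$.

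Let $M=\max_{3\le k\le m}\kappa(k)(\log k)^a$. Since $\log r=(1-o(1))\log\ell$, we have $\kappa_\ell^+\le(1+o(1))M(\log\ell)^{-a}$ for $\ell\le m$. Hence

$$
\Sigma^+(\delta e^s)\le(1+C\delta)\frac{\pi\beta M}{2(1-a)}\,s^{1-a}\qquad(1\le s\le1+\log m).\tag{6.3}
$$

Put $\tau=\log(m/2)$, so that $\tau\sim S$. Define $\psi(s)=(\tau^a-s^a)/(\tau^a-1)$ on $[1,\tau]$, extended by $1$ on the left and by $0$ on the right. We test with $v(x)=\psi(\log|x|)$, $v(0)=1$.

Let $\bar\psi(s)$ be the supremum of $|\psi'|$ on $[s-1,s+1]$. It vanishes for $s>\tau+1$ and is at most $C\tau^{-a}(1+s)^{a-1}$ for $s\ge0$. For $s\ge s_\delta$ it is at most $(1+\delta)a\,s^{a-1}\tau^{-a}$. In particular,

$$
I:=\int_0^\infty\bar\psi^2=O(\tau^{-a-c})\quad\text{for some }c>0 .
$$

Call a pair *far* if $|x-y|>\delta\min(|x|,|y|)$. Consider the annuli $e^i\le|x|<e^{i+1}$, $i\ge0$, with the origin included in the first one. The far pairs between annuli $i\le j$ have total $K$-weight at most $C_\delta e^{-2(j-i)}$. On these pairs,

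$$
|v(x)-v(y)|^2\le(j-i+1)\int_i^{j+1}\psi'^2 .
$$

So the far pairs cost at most $C_\delta I$. This includes the term $\sum\mu v^2$, because $v$ vanishes for $|x|\ge m/2$.

For the other pairs, write $y=x+z$ with $|z|\le\delta|x|$. Then

$$
|v(x+z)-v(x)|\le\bar\psi(\log|x|)\Big(\frac{|x\cdot z|}{|x|^2}+C\delta\frac{|z|}{|x|}\Big).
$$

The weights $J^{\ell_0}$ contribute at most $C(\log S)^3I=o(\tau^{-a})$. By (6.3), the weights $W^+$ contribute at most

$$
(1+C\delta)\sum_{|x|\ge1/\delta}\frac{\bar\psi(\log|x|)^2}{|x|^2}\,\Sigma^+(\delta|x|)
\le\big(1+C\delta+o(1)\big)\,2\pi\int_0^{\tau+1}\frac{a^2s^{2a-2}}{\tau^{2a}}\,\frac{\pi\beta M s^{1-a}}{2(1-a)}\,ds .
$$

Evaluating the integral gives

$$
\mathbb E\operatorname{cap}_m\le\Big(\big(1+C\delta+o(1)\big)\frac{\pi^2\beta\,a}{1-a}\,M+o(1)\Big)(\log m)^{-a}.\tag{6.4}
$$

Since $a<\nu$, we have $\frac{\pi^2\beta a}{2(1-a)}<1$. Choose $\delta$ small. By (6.2), (6.4) and the elementary fact, $M$ is bounded in $m$. The first estimate in (6.1) then follows from (6.4).

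**Step 2: the resistance.** Take $\Lambda=B_{3m}(0)$, prescribe $u=0$ outside $B_m(0)$, and let $H(u)=S^{-2}(u(0)-1)^2$. Then $F(w)=(S^2+R(w))^{-1}$, where

$$
R(w)=\sup\big\{u(0)^2/\mathcal E_w(u):\ u\ne0,\ \operatorname{supp}u\subset B_m(0)\big\}.
$$

Omitting the edges that leave $\Lambda$ raises the resistance, so $R(\omega)\ge R_m$. With $\bar R=R(\mathsf n+W^-)$, Theorem 5.1(i) yields

$$
\mathbb E\,\frac{R_m}{S^2+R_m}\le\frac{\bar R}{S^2}+\varepsilon_n .
$$

Since $R_m\le CS$, we obtain

$$
\mathbb ER_m\le(1+o(1))\bar R+o(1).\tag{6.5}
$$

Let $W$ be $\mathsf n+W^-$ truncated to $|z|\le m$, and let $\hat W(k)=\sum_zW(z)(1-\cos k\cdot z)$. For $u$ supported in $B_m(0)$ we have $\mathcal E_W(u)=\mathcal E_W(u;\mathbb Z^2)$ and $\sum u^2\le Cm^2\mathcal E_W(u)$. Plancherel's identity and the Cauchy–Schwarz inequality give

$$
\bar R\le(1+\delta)\int_{[-\pi,\pi]^2}\frac{dk}{(2\pi)^2\big(\hat W(k)+c\delta m^{-2}\big)}.\tag{6.6}
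$$

Write $|k|=e^{-s}$. The region $s\ge\log m$ contributes at most $C_\delta$. The region $s\le S^{a'/2}$ contributes at most $CS^{a'/2}$, because $\hat W(k)\ge c|k|^2$. In the remaining region,

$$
\hat W(k)\ge(1-\delta)|k|^2\,\Sigma^-(\delta e^s).
$$

Now let $M=1+\max_{3\le j\le m}\mathbb ER_j/(\log j)^{a'}$. The function $\Phi_\lambda$ is convex and decreasing. Hence, for $\ell\le m$ with $\log\ell\ge S^{a'/4}$,

$$
\kappa_\ell^-\ge\Phi_\lambda\big(2M(\log\ell)^{a'}\big)\ge\frac{1-\delta}{2M(\log\ell)^{a'}} .
$$

Summing over the shells, we get for $S^{a'/2}\le s\le\log m$

$$
\Sigma^-(\delta e^s)\ge(1-C\delta)\frac{\pi\beta}{4M(1-a')}\,s^{1-a'}.
$$

Insert this in (6.6) and use (6.5):

$$
\mathbb ER_m\le\Big((1+C\delta)\frac{2(1-a')}{\pi^2\beta\,a'}\,M+o(1)\Big)(\log m)^{a'}.
$$

Since $a'>\nu$, the coefficient of $M$ is less than $1$ for small $\delta$. The elementary fact shows that $M$ is bounded, which is the second estimate in (6.1). ∎

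## 7. Continuum limit on the random graph sequence

**Theorem 7.1.** *Let $1<p<\infty$. Assume (H.1)–(H.3) and one of the cases (a), (b), (c), and define $\sigma_n$ by (3.1). Let $g\in L^2(\Omega)$ and $f\in L^1(0,T;L^2(\Omega))$. Let $\mathbf u_n$ solve $(\mathcal P_n)$ with $\mathbf g=P_ng$ and $\mathbf f=P_nf$, and let $u$ solve (4.1). Then the following hold.*

(i) $\displaystyle\lim_{n\to\infty}\mathbb E\,\|I_n\mathbf u_n-u\|_{C([0,T];L^2(\Omega))}=0$.

(ii) *In cases (a) and (b), $\kappa_\infty=\mathbb E(1+R_\infty+R'_\infty)^{1-p}\in(0,1)$. In case (b), $\sigma_n\sim\kappa_\infty\log n$. In case (c),*

$$
\sigma_n=(\log n)^{\frac{\pi^2\beta}{2+\pi^2\beta}+o(1)}.
$$

Claim (ii) follows from Corollary 3.2 and Theorem 6.1. For (i), we first identify the limit of the screened energies.

**Lemma 7.2.** *The following hold.*

(i) *If $v\in C^\infty(\overline\Omega)$ and $v_n(x)=v(x/n)$ for $x\in\Lambda$, then*

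$$
\limsup_n\mathcal F_n[J^{\ell_0}+W^+](v_n)\le(1+\delta)^2\mathcal F(v).
$$

(ii) *If $u_n\rightharpoonup u$ weakly in $L^2(\Omega)$, then*

$$
\liminf_n\mathcal F_n[W^-](u_n)\ge(1-\delta)^2\mathcal F(u).
$$

*Proof.* When $\alpha<d$, dominated convergence gives $\kappa_\ell^\pm\to\kappa_\infty$, uniformly over the scales.

**Case (a).** View $n^{d+\alpha}W^\pm$ as step functions on $\Omega^2$. On $\{|x-y|\ge\eta\}$, where $\eta>0$, they are bounded and converge in measure to $(1\pm\delta)^2\kappa_\infty K(x-y)$. For smooth $v$, the pairs closer than $\eta$ contribute $O(\eta^{p-\alpha})$. This proves (i).

For (ii), use Young's inequality

$$
\tfrac1p|u_n(x)-u_n(y)|^p\ge\chi(x,y)\big(u_n(x)-u_n(y)\big)-\tfrac1{p'}|\chi(x,y)|^{p'},
$$

with $\chi$ bounded and supported in $\{|x-y|\ge\eta\}$. The weighted integral of the right side passes to the limit. Choose $\chi=\Psi(u(x)-u(y))$ where $|x-y|\ge\eta$ and $|u(x)-u(y)|\le1/\eta$, and $\chi=0$ elsewhere. Then let $\eta\to0$.

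**Cases (b) and (c).** We claim that

$$
\log2\sum_{\ell\le n/S}\kappa_\ell^+\le(1+o(1))\sigma_n,\qquad \log2\sum_{\ell\le n/S}\kappa_\ell^-\ge(1-o(1))\sigma_n.\tag{7.1}
$$

This is clear in case (b). In case (c), $\sigma_n$ exceeds a positive power of $S$. Shifting or deleting $O((\log S)^3)$ dyadic scales therefore changes the sums by $o(\sigma_n)$. Since $\kappa$ is monotone and $r\ge\ell/(2\Xi^4)$, the first inequality follows.

For the second, note that $\Phi_\lambda(y)\ge(1-o(1))\Phi_0(y)$ when $y\ge\lambda^3$. By independence, Markov's inequality and (6.1),

$$
\mathbb P(R_\ell+R_\ell'\le\lambda^3)\le\big(\lambda^3\,\mathbb E\operatorname{cap}_\ell\big)^2\le C\lambda^6(\log\ell)^{-2a}.
$$

Thus $\kappa^-_\ell\ge(1-o(1))\kappa(\ell)-C\lambda^6(\log\ell)^{-2a}$. Choose $a\in(\nu/2,\nu)$. The last term then sums to $o(\sigma_n)$, because $\sigma_n=S^{1-\nu+o(1)}$. This proves (7.1).

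Uniformly over the scales,

$$
\tfrac12\sum_{z\in\mathcal S_\ell^\pm}K(z)|\xi\cdot z|^p=(\gamma\log2+o(1))|\xi|^p.\tag{7.2}
$$

For smooth $v$, the pairs with $|z|\le\ell_0$ or $|z|\ge n/S$ contribute $O((\log S)^3/\sigma_n)=o(1)$. On the other pairs, Taylor's formula, (7.1) and (7.2) give (i).

For (ii), let $\zeta_\eta$ be a smooth mollifier supported in the ball of radius $\eta$. Convolve $u_n$ with the normalized lattice samples of $\zeta_\eta$. The kernel $W^-$ is translation invariant. By Jensen's inequality, the energy of the convolution over pairs at distance more than $2\eta$ from $\partial\Omega$ is at most the energy of $u_n$.

On that set, the convolutions are samples of functions that converge in $C^2$ to $\zeta_\eta*u$. Taylor's formula, (7.1) and (7.2) give

$$
\liminf_n\mathcal F_n[W^-](u_n)\ge(1-\delta)^2\,\frac\gamma p\int_{\{\operatorname{dist}(\cdot,\partial\Omega)>3\eta\}}|\nabla(\zeta_\eta*u)|^p.
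$$

Let $\eta\to0$ to conclude. ∎

*Proof of Theorem 7.1(i).*

**Step 1: expected minimum values.** For $m>0$ and $h\in L^2(\Omega)$, we show that

$$
\mathbb E\min_v\Big\{\mathcal F_n[\omega](v)+\tfrac m2\|v-h\|_{L^2}^2\Big\}\longrightarrow\min_v\Big\{\mathcal F(v)+\tfrac m2\|v-h\|_{L^2}^2\Big\}.\tag{7.3}
$$

Replacing $h$ by $I_nP_nh$ on the left changes it by $o(1)$. After multiplication by $p\sigma_nn^{d-\alpha}$, the problem has the form (I) of Theorem 5.1.

The upper bound in (7.3) follows from Theorem 5.1(ii), Lemma 7.2(i) and the density of smooth functions. For the lower bound use Theorem 5.1(i). The minimizers of the deterministic problems are bounded in $L^2$, so Lemma 7.2(ii) applies along weakly convergent subsequences. In both bounds we finally let $\delta\to0$.

**Step 2: resolvents.** Let $G_n$ and $G$ be the two functionals in (7.3), with minimizers $v_n$ and $v_*$. Strong convexity gives $G(v)\ge G(v_*)+\frac m2\|v-v_*\|^2$. Therefore

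$$
\min_v\Big\{G(v)-\tfrac m4\|v-v_*\|^2\Big\}=G(v_*).
$$

Subtracting $\frac m4\|v-v_*\|^2$ replaces $(m,h)$ by $(m/2,\,2h-v_*)$, up to an additive constant. So (7.3) also applies to the modified functionals. Testing the modified problem with $v_n$ gives

$$
\tfrac m4\,\mathbb E\|v_n-v_*\|^2\le\mathbb E\min G_n-\mathbb E\min\Big\{G_n-\tfrac m4\|\cdot-v_*\|^2\Big\}\longrightarrow0 .
$$

Thus every resolvent of $\partial\mathcal F_n[\omega]$ converges in mean square, at every point, to the corresponding resolvent of $\partial\mathcal F$.

**Step 3: trajectories.** Every subsequence has a further subsequence along which this convergence holds almost surely for a countable dense set of pairs $(m,h)$. Nonexpansiveness and the resolvent identity extend it to all pairs. The stability theorem of Section 4 then gives $I_n\mathbf u_n\to u$ in $C([0,T];L^2(\Omega))$, almost surely along that subsequence.

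The error is bounded by the deterministic constant $2(\|g\|_{L^2}+\|f\|_{L^1(0,T;L^2)})$. Dominated convergence completes the proof. ∎

**Remark 7.3.** In case (a) with $f=0$, the graph follows the solution of $(\mathcal P)$ at the slower time $\kappa_\infty t$. The consistency statement of [12] therefore fails at bounded average degree, and Theorem 7.1 gives the exact correction.

**Remark 7.4.** In case (c), Theorem 7.1 with $f=0$ is the strong convergence of the semigroup of the variable-speed random walk on $\Lambda$. Start the walk from a uniformly chosen vertex and divide its position by $n$. On the time scale $n^2/\sigma_n$, its finite-dimensional distributions converge, in probability over the graph, to those of a reflected Brownian motion with generator $\frac{\pi\beta}2\Delta$.

## References

[1] S. Armstrong and R. Venkatraman. Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv:2312.08149.

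[2] H. Attouch. *Variational Convergence for Functions and Operators.* Pitman, 1984.

[3] N. Berger. Transience, recurrence and critical behavior for long-range percolation. *Comm. Math. Phys.* 226, 2002.

[4] N. Berger and M. Biskup. Quenched invariance principle for simple random walk on percolation clusters. *Probab. Theory Related Fields* 137, 2007.

[5] N. Berger and Y. Tokushige. Scaling limits for random walks on long range percolation clusters. arXiv preprint, 2024.

[6] M. Biskup, X. Chen, T. Kumagai and J. Wang. Quenched invariance principle for a class of random conductance models with long-range jumps. *Probab. Theory Related Fields* 180, 2021.

[7] J. Bourgain, H. Brezis and P. Mironescu. Another look at Sobolev spaces. In *Optimal Control and Partial Differential Equations*, IOS Press, 2001.

[8] H. Brézis. *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.* North-Holland, 1973.

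[9] D. Cioranescu and F. Murat. Un terme étrange venu d'ailleurs. In *Nonlinear Partial Differential Equations and Their Applications, Collège de France Seminar II*, Pitman, 1982.

[10] N. Crawford and A. Sly. Simple random walk on long-range percolation clusters II: scaling limits. *Ann. Probab.* 41, 2013.

[11] J. Ding, Z. Fan and L.-J. Huang. The polynomial growth of effective resistances in one-dimensional critical long-range percolation. arXiv preprint, 2025.

[12] I. El Bouchairi, J. Fadili and A. Elmoataz. Continuum limit of $p$-Laplacian evolution problems on graphs: $L^q$ graphons and sparse graphs. arXiv preprint, 2020.

[13] F. Flegel and M. Heida. The fractional $p$-Laplacian emerging from homogenization of the random conductance model with degenerate ergodic weights and unbounded-range jumps. *Calc. Var. Partial Differential Equations* 59, 2020.

[14] S. Franz and M. Leone. Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.* 111, 2003.

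[15] F. Guerra and F. L. Toninelli. The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* 230, 2002.

[16] Y. Hafiene, J. Fadili and A. Elmoataz. Nonlocal $p$-Laplacian evolution problems on graphs. *SIAM J. Numer. Anal.* 56, 2018.

[17] S. Kirkpatrick. Percolation and conduction. *Rev. Mod. Phys.* 45, 1973.

[18] A. Weihs, J. Fadili and M. Thorpe. Discrete-to-continuum rates of convergence for $p$-Laplacian regularization. arXiv:2310.12691.
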